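# The number of rigid isotopy classes of plane real algebraic curves with a given scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every large even degree $d$ we construct $\exp(cd^2)$ nonsingular real plane curves which have the same arrangement of ovals and the same complex orientations, but are pairwise not rigidly isotopic. The exponent $2$ is the best possible. The curves turn one of the Arnold inequalities into an equality. This makes a part of the homology of the double plane definite, and short vectors of that part distinguish the curves.

## Introduction

By a *curve* we mean a nonsingular curve $A\subset\mathbb{CP}^2$ defined by a real form of degree $d$. Recall that two curves are *rigidly isotopic* if they are connected by a path in the space of such curves. The *real scheme* of $A$ is the isotopy class of its real part $\mathbb RA$ in $\mathbb{RP}^2$. The curve is *dividing* if $A\setminus\mathbb RA$ is disconnected. Its two halves then induce two opposite *complex orientations* of $\mathbb RA$. The *complex scheme* records the real scheme, whether the curve is dividing and, if it is, the complex orientations up to isotopy.

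In all our constructions the degree is even, $d=2k$. The components of $\mathbb{RP}^2\setminus\mathbb RA$ are called *regions*. Exactly one of them, the *outer* region, is non-orientable. Adjacency turns the regions into the vertices of a tree rooted at the outer region, and this tree determines the real scheme. A region is *positive* if its distance from the root is odd, and *negative* otherwise.

The question of how far a curve is determined by its scheme goes back to Rokhlin [14]. For $d\le6$ the complex scheme determines the rigid isotopy class. This is classical for $d\le4$, and is due to Kharlamov [9] and Nikulin [11] for $d=5$ and $d=6$. Marin [10] and Fiedler [5] showed that it fails for $d=7$. Their examples rest on the Bézout theorem, which prevents ovals from crossing certain auxiliary lines.

The asymptotic study of rigid isotopy classes was begun by Orevkov and Kharlamov. Let $D_d$ be the number of these classes in degree $d$. Let $D_d^T$ be the number of those which contain a *$T$-curve*, that is, a curve patchworked from a convex primitive triangulation. By [12, Propositions 2 and 3],
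$$
c_1d^2\le\log D_d\le c_2d^2\log d,\qquad \log D_d^T\le c_3d^2 \tag{1}
$$
for large $d$, with positive constants $c_i$. The lower bound is obtained by counting real schemes, so it says nothing about the number of classes within one scheme.

Denote by $M_d$ the largest number of rigid isotopy classes of degree $d$ with a common complex scheme, and by $M_d^T$ the same number for $T$-curves. We know of no published superpolynomial lower bound for $M_d$, even with real schemes in place of complex ones. Our purpose is to prove that
$$
M_d\ \ge\ M_d^T\ >\ 2^{(d/2832)^2}\qquad\text{for all even } d\ge1416. \tag{2}
$$
Together with (1), this gives, for even $d$,
$$
M_d=\exp\big(d^{\,2+o(1)}\big),\qquad \log M_d^T\asymp d^2. \tag{3}
$$
Thus, *the number of classes in a single complex scheme can grow with the same exponent as the number of all classes*. Moreover, *no homeomorphism of $\mathbb{CP}^2$ commuting with complex conjugation takes one of our curves to another*.

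We have not optimized the constant in (2). The method needs the double plane, and it leaves the case of odd degrees open.

Let $p$ be the number of positive regions, $n$ the number of negative regions other than the outer one, and $n^*$ the number of those among the latter which are not discs. One of the Arnold inequalities [1] implies
$$
p-n^*\le\tfrac32k(k-1)+1. \tag{4}
$$
We call a curve *extremal* if (4) is an equality. For such a curve we attach to every non-outer negative region which is not a disc a number, its weight. The weights are preserved by rigid isotopies, but cannot be read from the complex scheme.

Section 1 defines the weights. It uses the involution on the homology of the double plane, as in [1] and [11]. In Section 2 we construct extremal $T$-curves and compute their schemes and weights. This construction is modelled on the counterexamples of Itenberg [8] and Haas [6] to the Ragsdale conjecture. In Section 3 we prove (2) and (3) (Theorem 11 and Corollary 12), using the fourfold nesting of [12, Proposition 1]. In the Appendix the computation is checked against Rokhlin's formula.

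## 1. On extremal curves

### 1.1. The double plane

Choose the equation $f$ of $A$ so that $f<0$ in the outer region. Then $B=\{f\le0\}\subset\mathbb{RP}^2$ is the closure of the union of the negative regions, and
$$
\chi(B)=1-p+n.
$$
Let $X$ be the double plane $w^2+f=0$, and let $c$ be the coordinatewise complex conjugation on it. The real part $\mathbb RX$ is the double of $B$. Put
$$
L=\{x\in H_2(X;\mathbb Z)\;:\;c_*x=x\}.
$$
Every non-outer negative region $R$ gives an orientable component of $\mathbb RX$. We orient it arbitrarily and denote its class by $F_R\in L$. These classes are pairwise orthogonal. If $S$ is a negative disc, then $F_S$ is the class of a real sphere, and $F_S^2=-2$.

The next lemma is Arnold's proof of (4), read in the case of equality.

**Lemma 1.** *Let $A$ be extremal. Then the orthogonal complement $W$ in $L\otimes\mathbb R$ of the classes $F_S$ of all negative discs is positive definite.*

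*Proof.* The surface $X$ is simply connected and $h^{1,1}(X)=3k(k-1)+2$. We identify homology and cohomology by Poincaré duality.

The involution exchanges $H^{2,0}$ and $H^{0,2}$. Hence it has trace zero on the real part of their sum, which is a positive definite space. By the Lefschetz formula, its trace on $H^{1,1}_{\mathbb R}$ is $\chi(\mathbb RX)-2=2\chi(B)-2$.

The pull-back of the class of a line is ample and anti-invariant. By the Hodge index theorem, the invariant part of $H^{1,1}_{\mathbb R}$ is therefore negative definite. Thus $L\otimes\mathbb R$ is nondegenerate, and its negative index is
$$
\tfrac12\big(h^{1,1}+2\chi(B)-2\big)=\tfrac32k(k-1)+1-p+n.
$$
For an extremal curve this equals $n-n^*$, the number of negative discs. Their classes span a negative definite subspace of exactly this dimension. ∎

### 1.2. Dual classes

Let $S$ be a negative disc. We say that $\xi\in L$ is *dual to $S$* if
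$$
\xi^2=0,\qquad \xi\cdot F_S=1,\qquad \xi\cdot F_{S'}=0\ \text{ for all other negative discs } S'.
$$

**Lemma 2.** *Let $A$ be extremal, and let $\xi,\xi'$ be dual to $S$. Then $\xi'=\xi$ or $\xi'=-\xi-F_S$.*

*Proof.* The vectors $\eta=\xi+\frac12F_S$ and $\eta'=\xi'+\frac12F_S$ lie in $W$. We have
$$
\eta^2=\eta'^{\,2}=\tfrac12,\qquad \eta\cdot\eta'=\xi\cdot\xi'+\tfrac12\in\mathbb Z+\tfrac12.
$$
By Lemma 1 and the Cauchy–Schwarz inequality, $|\eta\cdot\eta'|\le\frac12$. Hence equality holds, and $\eta'=\pm\eta$. ∎

### 1.3. Weights

Let $A$ be extremal, and let $R$ be a non-outer negative region which is not a disc. Since $F_S\cdot F_R=0$, Lemma 2 shows that $|\xi\cdot F_R|$ is the same for all classes $\xi$ dual to a given $S$. Define the *weight* $\nu(R)$ as the number of negative discs which have a dual class $\xi$ with $\xi\cdot F_R\ne0$. To compute the weights it is thus enough to exhibit one dual class for each negative disc.

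Call two curves *equivariantly homeomorphic* if one is taken to the other by a homeomorphism of $\mathbb{CP}^2$ commuting with conjugation. By the equivariant isotopy extension theorem, rigidly isotopic curves are equivariantly homeomorphic.

**Proposition 3.** *An equivariant homeomorphism between extremal curves induces an isomorphism of their rooted trees which preserves the weights.*

*Proof.* Let $\varphi$ take $A$ to $A'$. It preserves $\mathbb{RP}^2$, so it induces an isomorphism of the rooted trees. Like every homeomorphism of $\mathbb{CP}^2$, it preserves the orientation.

The group $H_1(\mathbb{CP}^2\setminus A)=\mathbb Z/d$ has a unique subgroup of index two. Hence $\varphi$ lifts to an orientation preserving homeomorphism $\tilde\varphi:X\to X'$. Of the two lifts of conjugation to $X'$, only $c'$ has fixed points over the outer region. Therefore $\tilde\varphi c=c'\tilde\varphi$.

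It follows that $\tilde\varphi$ induces an isometry $L\to L'$ which sends each $F_R$ to $\pm F_{\varphi(R)}$. Up to sign, it sends dual classes to dual classes. ∎

## 2. On a family of $T$-curves

### 2.1. Patchworking

Let $\Delta$ be the triangle with vertices $(0,0)$, $(d,0)$, $(0,d)$. Fix a *primitive* triangulation of $\Delta$, that is, one by lattice triangles of area $\frac12$. Assume that it is *convex*: its triangles are the linearity domains of a convex function $\omega$. Choose a sign $s(v)=\pm1$ at every lattice point $v=(v_1,v_2)$ of $\Delta$, and put
$$
f(x,y)=\sum_v s(v)\,t^{\omega(v)}x^{v_1}y^{v_2}.
$$

For $\varepsilon\in\{\pm1\}^2$, the *quadrant* $\varepsilon\Delta$ is the image of $\Delta$ under $(x,y)\mapsto(\varepsilon_1x,\varepsilon_2y)$. The copy $\varepsilon v$ of $v$ receives the sign $s(v)\varepsilon_1^{v_1}\varepsilon_2^{v_2}$. The four quadrants form a square. Identifying opposite points of its boundary, we get a projective plane, and the signs agree because $d$ is even.

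In each triangle whose vertices are not all of one sign, draw the midline separating the two signs. These segments form a polygonal curve. Its regions retract onto the components of the subcomplexes spanned by the positive and by the negative vertices.

The vertices of a primitive triangle $\sigma\subset\Delta$ are distinct modulo $2$. Consequently, each of the three midlines of $\sigma$ is drawn in exactly one quadrant.

We use the following known facts, valid for all sufficiently small $t>0$.

**(P1)** The equation $f=0$ defines a nonsingular curve $A$ of degree $d$. There is a homeomorphism of the glued square onto $\mathbb{RP}^2$ which takes the polygonal curve to $\mathbb RA$ and respects the signs of the regions.

**(P2)** For each interior lattice point $v$ of $\Delta$ there is a torus $\{|x|=r_1,\ |y|=r_2\}$ on which the term of $f$ with exponent $v$ is larger in absolute value than the sum of the absolute values of the other terms. The region containing $\varepsilon v$ corresponds to the region containing $(\varepsilon_1r_1,\varepsilon_2r_2)$.

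**(P3)** Suppose that the polygonal curve is oriented so that, for every $\sigma$, the three midlines reflected back into $\sigma$ form an oriented cycle. Then $A$ is dividing and this is a complex orientation.

Statements (P1) and (P2) are Viro's theorem [15] in its logarithmic form [16]. For (P3) see Haas [7] and Parenti [13], and also [2] and [3, Section 3]. It expresses the fact that the quotient of $A$ by conjugation is glued from hexagons, one for each $\sigma$, whose alternate sides are the three real arcs. An orientation as in (P3) orients these hexagons coherently.

### 2.2. Darts and necklaces

A lattice point is *even* if both its coordinates are even, *odd* if both are odd, and *mixed* otherwise. The lines $x\equiv1$ and $y\equiv1\pmod 6$ cut the plane into $6\times6$ squares, which we call *cells*. Their corners are odd points.

Take a cell and one of its sides $PQ$. Write $Q=P+6e_1$, and let $e_2$ be the unit normal to $PQ$ pointing into the cell. Put
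$$
U=P+4e_1+e_2,\quad V=P+5e_1+2e_2,\quad C=P+3e_1+e_2,\quad C'=P+5e_1+e_2.
$$

```
 .   .   .   .   .   V   .
 .   .   .   C   U   C'  .
 P   .   .   .   .   .   Q
```

The union of the triangles $PUV$ and $QUV$ is a *dart* on the side $PQ$. It is the triangle $PQV$ with the triangle $PQU$ removed.

The triangles $PUV$ and $QUV$ have area $\frac32$. Apart from the vertices, their only lattice points are the *centres* $C$ and $C'$, which are interior and even. The points $U$ and $V$ are mixed, and they are distinct modulo $2$. We call $P$ and $Q$ the *joints*. They are the only points of the dart on the boundary of the cell.

A *system* is a finite collection of rectangles made of cells, with pairwise disjoint boundaries, together with one dart on each cell side lying on these boundaries. A dart may point into its rectangle or out of it. We require that the darts lie in pairwise distinct cells, and that these cells lie in the interior of $\Delta$.

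The darts of one rectangle form a *necklace*. A necklace separates the plane into an inside and an outside, each bounded by a simple closed polygon. Both polygons pass through all the joints. In each dart, $U$ lies on one polygon and $V$ on the other. Different necklaces are disjoint, and they are nested in the same way as their rectangles.

**Lemma 4.** *For every system, $\Delta$ has a convex primitive triangulation in which all the triangles $PUV$ and $QUV$ are divided into three by their centres.*

*Proof.* The cells cut $\Delta$ into lattice polygons. This subdivision is convex, since it is defined by a function $\psi(x)+\psi(y)$ with $\psi$ convex and piecewise linear.

Recall the operation of *pulling* a lattice point $v$ (see [4]): one lowers the function slightly at $v$ and takes the lower convex hull. The result is a convex refinement, in which every polygon containing $v$ is replaced by the triangles joining $v$ to its sides not containing $v$.

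Pull all the points $V$. They are interior to distinct cells, so all the triangles $PQV$ appear. Next pull all the points $U$. Each is interior to its triangle $PQV$, so $PUV$ and $QUV$ appear. Finally, pull all lattice points of $\Delta$ in any order. We obtain a triangulation with every lattice point as a vertex, hence a primitive one. ∎

**Lemma 5.** *Consider the necklace of a rectangle of $a\times b$ cells in which $i$ darts point inwards. The numbers $J$ of even points and $H$ of odd points strictly inside it are*
$$
J=9ab-2i,\qquad H=9ab+a+b+1-2i.
$$
*Both are positive. The necklace itself contains $4(a+b)$ even points and $2(a+b)$ odd points.*

*Proof.* The closed rectangle contains $9ab$ even and $(3a+1)(3b+1)$ odd points, and $2(a+b)$ of the latter are joints. An outward dart adds no even or odd point to the inside. An inward dart removes the even points $C,C'$ and the odd points $P+2e_1$, $P+4e_1$. Since the darts occupy distinct cells, $i\le ab$. The last assertion counts the centres and the joints. ∎

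The closures of the components of the complement of the necklaces in $\Delta$ are called *domains*. Each is a connected triangulated surface with boundary. The domains form a tree, whose edges are the necklaces and whose root is the domain $D_0$ containing $\partial\Delta$. Every mixed point belongs to exactly one domain. Define
$$
s(v)=\begin{cases}
-1,& v\text{ is even and is not a centre},\\
+1,& v\text{ is odd or is a centre},\\
(-1)^l,& v\text{ is mixed and lies in a domain at distance } l\text{ from }D_0.
\end{cases}
$$
The $T$-curve given by these signs and by a triangulation from Lemma 4 is called the *curve of the system*. A triangle of the triangulation is *ordinary* if it does not lie in a dart.

### 2.3. The real scheme

Let $g$ be the total number of darts. For a domain $D$, let $j(D)$ and $h(D)$ be the numbers of even and of odd points in its interior.

**Proposition 6.** *The regions of the curve of a system are a positive region $D^+$ and a negative region $D^-$ for every domain $D$, together with some discs. The outer region is $D_0^-$, and the rooted tree is as follows.*

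1. *The children of $D^+$ are $j(D)$ discs and the regions $E^-$, where $E$ runs over the children of $D$.*
2. *For $D\ne D_0$, the children of $D^-$ are $h(D)$ discs and the regions $E^+$, where $E$ runs over the children of $D$.*
3. *The children of $D_0^-$ are $h(D_0)+k(k-1)+g$ discs, the region $D_0^+$, and the regions $E^+$, where $E$ runs over the children of $D_0$.*

*The negative discs are in bijection with the even points $v$ interior to the domains. If $v\in D$, then one copy of $v$ lies in the corresponding disc $S_v$, one lies in $D^-$, and the other two lie in $D_0^-$.*

*Proof.* We first examine the quadrants separately and then glue them.

*The quadrants $(+,+)$ and $(-,-)$.* Here the odd points and the centres are positive, and the other even points are negative. The mixed points of a domain all have one sign. Call the domain *light* if this sign is positive and *dark* otherwise. Every domain is light in one of the two quadrants and dark in the other. Every necklace separates a light domain from a dark one.

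In a light domain, the negative vertices are the even points, and no two of them are adjacent. In a dark domain, the positive vertices are the odd points, and again no two are adjacent. A dart has exactly one negative vertex, namely that one of $U,V$ which lies on the dark side.

Removing the open stars of pairwise non-adjacent vertices from a connected triangulated surface leaves a connected complex, because the links are connected. So a light domain $D$ gives one positive component $D^+$, which also contains the centres of the adjacent darts. Its even points are isolated negative vertices. A dark domain $D$ gives one negative component $D^-$, and its odd points other than joints are isolated positive vertices.

The components of different domains are different. Those of two domains separated by a necklace are adjacent.

*The quadrants $(+,-)$ and $(-,+)$.* Here the odd points are negative, and so are the even points other than centres. In a given domain, only one of the two classes modulo $2$ of mixed points is positive. Hence an ordinary triangle has at most one positive vertex.

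The points $U,V$ of a dart lie in adjacent domains and in different classes modulo $2$. So they are both positive in one of these quadrants and both negative in the other. In the first case the dart gives one contractible positive component, the union of $CUV$ and $C'UV$. In the second it gives two isolated positive vertices, $C$ and $C'$.

Thus all positive components are contractible, and those meeting the boundary of the quadrant are single vertices. The negative part of each quadrant is therefore connected.

The interior of $\Delta$ contains $k(k-1)$ mixed points, of which $2g$ lie on darts. So the two quadrants contain in their interiors
$$
k(k-1)-2g+3g=k(k-1)+g
$$
positive discs.

*Gluing.* The negative parts of $(+,-)$ and $(-,+)$, and the component $D_0^-$ in $(-,-)$, all contain the origin. They belong to one region, still denoted by $D_0^-$. It contains all negative vertices on the boundaries of the quadrants.

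The broken line through $(0,-d)$, $(0,0)$, $(-d,0)$, $(0,d)$ has only negative vertices and closes up to a one-sided loop. Hence $D_0^-$ is the outer region. The remaining boundary edges of the quadrants form the boundary of $(+,+)$. The positive vertices on them belong to $D_0^+$ and are isolated in the other quadrants. So no further components are joined, and $D_0^+$ is adjacent to $D_0^-$.

We have listed all the regions. The adjacencies found connect them, so they are all the edges of the tree. The last assertion is read off from the same description. ∎

**Corollary 7.** *The curve of a system is extremal.*

*Proof.* Let $\rho$ be the number of necklaces, so that there are $\rho+1$ domains. The interior of $\Delta$ contains $\frac12k(k-1)$ odd points, and $g$ of them are joints. Hence $\sum_D h(D)=\frac12k(k-1)-g$, and
$$
p=\big(\tfrac12k(k-1)-g\big)+\big(k(k-1)+g\big)+(\rho+1)=\tfrac32k(k-1)+1+\rho.
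$$
A domain $D\ne D_0$ either has a child or, by Lemma 5, has $h(D)>0$. So $D^-$ is not a disc, and $n^*=\rho$. ∎

### 2.4. The complex orientations

Suppose that $\mathbb RA$ is oriented. Let $R$ be a non-outer region and $R'$ a child of $R$. We call $R'$ *coherent* if one orientation of $R$ induces the given orientations both on the outer oval of $R$ and on the outer oval of $R'$.

The rooted tree with its coherent vertices marked determines the oriented curve up to isotopy. Indeed, the marks determine all orientations once those of the outermost ovals are given. An outermost oval can be reversed, together with everything inside it, by carrying it along a one-sided loop.

**Proposition 8.** *The curve of a system is dividing. For its complex orientations:*

1. *if $D\ne D_0$, all children of $D^-$ are coherent;*
2. *if $D\ne D_0$, the coherent children of $D^+$ are those which are not discs;*
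3. *the coherent children of $D_0^+$ are those which are discs.*

*Proof.* Put $\theta(\sigma)=1$ for the ordinary triangles and $\theta(\sigma)=-1$ for the triangles in darts. Orient the cycle of midlines of $\sigma$ counterclockwise if $\theta(\sigma)=1$, and clockwise otherwise. Transfer these orientations to the quadrants.

A segment of the polygonal curve cuts off one vertex of its triangle. Let $\lambda$ be the sign of this vertex multiplied by $\theta(\sigma)$. In the quadrant $\varepsilon\Delta$, the region on the right of the segment has the sign $\lambda\varepsilon_1\varepsilon_2$. The proof of Proposition 6 gives the following cases.

| Triangle | Vertex cut off | $\lambda$ |
|---|---|---|
| ordinary, in a light domain of $(+,+)$ or $(-,-)$ | isolated negative even point | $-1$ |
| any other ordinary triangle | positive | $+1$ |
| in a dart with $U$ or $V$ positive | negative | $+1$ |
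| in a dart with $U$ and $V$ negative | isolated positive centre | $-1$ |

The segments around an isolated vertex form a whole component of the curve in its quadrant. So $\lambda$ is constant on each component in each quadrant, and the orientations of consecutive segments fit together there.

On the boundary of a quadrant, the two segments which meet come from two different midlines of the same $\sigma$. One of them arrives at the meeting point and the other leaves it. We have thus oriented the whole curve, and (P3) applies.

In $(+,+)$ and $(-,-)$ every arc has the positive side on its right, except the arcs around the even points of light domains. The exceptional arcs are the ovals of the negative discs and the parts in $(+,+)$ of the outer oval of $D_0^+$. Two boundary ovals of a region are oriented coherently exactly when the region lies on the same side of both. This gives the three assertions. ∎

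### 2.5. The weights

**Proposition 9.** *For every domain $D\ne D_0$ one has $\nu(D^-)=j(D)$.*

*Proof.* Let $v=(2a,2b)$ be an even point interior to a domain. Since $s(v)=-1$, on the torus of (P2) we have
$$
f=-t^{\omega(v)}x^{2a}y^{2b}\,\big(1+\delta(x,y)\big),\qquad |\delta|<1,
$$
where $\delta$ is a real Laurent polynomial. With the principal branch of the root, the formula
$$
w=t^{\omega(v)/2}x^ay^b\sqrt{1+\delta(x,y)}
$$
lifts this torus to a torus $T_v\subset X$.

The involution $c$ preserves $T_v$ and changes the signs of both angular coordinates. So it preserves the orientation of $T_v$, and $[T_v]\in L$. A small change of the radii moves $T_v$ off itself, so $[T_v]^2=0$.

The torus meets $\mathbb RX$ in exactly four points, one over each of the points $(\pm r_1,\pm r_2)$. These intersections are transverse: in the local coordinates $x,y$, the tangent planes are $i\mathbb R^2$ and $\mathbb R^2$.

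Let $E$ be the domain containing $v$. By (P2) and Proposition 6, one of the four points lies over $S_v$, one over $E^-$, and two over $D_0^-$. Hence, with a suitable orientation, $[T_v]$ is dual to $S_v$. For $D\neq D_0$, its intersection with $F_{D^-}$ is $\pm1$ if $E=D$, and zero otherwise.

Every negative disc is one of the $S_v$. By Lemma 2, no other choice of dual classes changes the count. ∎

So the complex scheme shows the number $j(D)$ at the region $D^+$, and the number $h(D)$ at the region $D^-$, which lies in another branch of the tree. The weighted tree shows both numbers at $D^-$.

## 3. On the number of classes in one scheme

### 3.1. Two interchangeable pairs

Consider four necklaces, whose data are given by Lemma 5.

| Necklace | Rectangle, in cells | Inward darts | All darts | $J$ | $H$ |
|---|---|---|---|---|---|
| $\Gamma_1$ | $18\times32$ | $0$ | $100$ | $5184$ | $5235$ |
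| $\Gamma_2$ | $18\times32$ | $1$ | $100$ | $5182$ | $5233$ |
| $\Gamma_3$ | $24\times24$ | $0$ | $96$ | $5184$ | $5233$ |
| $\Gamma_4$ | $16\times36$ | $1$ | $104$ | $5182$ | $5235$ |

The pairs $\{\Gamma_1,\Gamma_2\}$ and $\{\Gamma_3,\Gamma_4\}$ have the same values of $J$, the same values of $H$, and the same total number of darts. They differ in the way the values of $J$ and $H$ are matched.

Each of the four rectangles, with a margin of one cell, fits into a slot of $26\times38$ cells. A square of $114\times114$ cells contains ten such slots with disjoint interiors. We call it a *square of level $0$*.

A *square of level $l+1$* is the union of four equal square blocks, each of which consists of a square of level $l$ and a margin of one cell around it. The sides $a_l$ of these squares, measured in cells, satisfy
$$
a_0=114,\qquad a_{l+1}=2(a_l+2),\qquad\text{so that}\qquad a_l=118\cdot2^l-4.
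$$

Suppose that $d\ge1416\cdot2^m$. Take a square of level $m$ with its margin, and put the lower left corner of the margin at $(1,1)$. The coordinates of the opposite corner have the sum
$$
2+12(a_m+2)=1416\cdot2^m-22<d.
$$
So the square and its margin lie in the interior of $\Delta$. The squares of all levels in it form a complete rooted $4$-ary tree $\mathcal Q_m$, whose $4^m$ leaves are the squares of level $0$. Give all these squares necklaces of outward darts.

Now let $u$ be any function from the leaves of $\mathcal Q_m$ to $\{0,1,\dots,5\}$. In the slots of a leaf $q$, place $u(q)$ pairs $\{\Gamma_1,\Gamma_2\}$ and $5-u(q)$ pairs $\{\Gamma_3,\Gamma_4\}$. Owing to the margins, the boundaries of the rectangles are disjoint and the darts lie in distinct cells. We obtain a system. Denote its curve by $A_u$.

**Lemma 10.** *All the curves $A_u$ have the same complex scheme.*

*Proof.* The number $g$ does not depend on $u$. Neither do the numbers $j(D)$ and $h(D)$ for $D_0$ and for the domains of the squares of positive level.

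For the domain of a square of level $0$, these numbers are obtained by subtracting, from the counts for its own necklace, the points inside or on its ten inner necklaces. By Lemma 5 and the table, the two pairs make equal contributions. So these numbers do not depend on $u$ either.

Among the ten innermost domains in a square of level $0$, five have $j=5184$ and five have $j=5182$. Likewise, five have $h=5235$ and five have $h=5233$.

By Proposition 6, the rooted tree depends on $j(D)$ only at $D^+$, and on $h(D)$ only at $D^-$. Given two functions $u$, we may therefore match, in each square of level $0$, the ten regions $D^+$ according to $j$ and, independently, the ten regions $D^-$ according to $h$. This yields an isomorphism of the rooted trees which preserves $D_0^+$. By Proposition 8, it preserves coherence. ∎

### 3.2. Rate of growth

**Theorem 11.** *For every even $d\ge1416$ there are more than $2^{(d/2832)^2}$ dividing $T$-curves of degree $d$ which have the same complex scheme and are pairwise not equivariantly homeomorphic. In particular, they are pairwise not rigidly isotopic.*

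*Proof.* Choose $m\ge0$ with $1416\cdot2^m\le d<2832\cdot2^m$, and consider the $6^{4^m}$ curves $A_u$. By Lemma 10 they have the same complex scheme, and by Corollary 7 they are extremal.

Call a negative region *terminal* if it has children and all of them are discs. By Proposition 6 and Lemma 5, the terminal regions of $A_u$ are exactly the regions $D^-$ of the innermost domains. Their ancestors at distances $1,\dots,m+1$ form a copy of $\mathcal Q_m$. This copy is thus determined by the rooted tree alone.

By Proposition 9, a terminal region $D^-$ has $h(D)$ children and weight $j(D)$. Hence $u(q)$ is the number of terminal children of the vertex $q$ which have $5235$ children and weight $5184$.

If $A_u$ and $A_{u'}$ are equivariantly homeomorphic, Proposition 3 now shows that $u$ and $u'$ differ by an automorphism of $\mathcal Q_m$. The number of such automorphisms is
$$
24^{(4^m-1)/3}<3^{4^m}.
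$$
So the curves $A_u$ fall into more than $6^{4^m}/3^{4^m}=2^{4^m}$ equivariant homeomorphism classes. Finally, $4^m>(d/2832)^2$. ∎

**Corollary 12.** *There are positive constants $c,c'$ such that, for all large even $d$,*
$$
cd^2\le\log M_d^T\le c'd^2,\qquad cd^2\le\log M_d\le c'd^2\log d.
$$
*The same bounds hold with real schemes in place of complex ones.*

*Proof.* The lower bounds follow from Theorem 11, and the upper bounds from (1). ∎

## Appendix. Comparison with Rokhlin's formula

The following computation is not used above. It gives an independent check of Propositions 6 and 8.

For a dividing curve, let $\operatorname{ind}R$ be the absolute value of the number of ovals surrounding a region $R$, counted with signs according to a complex orientation. Rokhlin's formula [14] can be written as
$$
\sum_R(\operatorname{ind}R)^2\,\chi(R)=k^2. \tag{5}
$$

For the curve of a system, Proposition 8 gives the following indices. Every positive region has index $1$. If a domain $D$ is at odd distance from $D_0$, then $D^-$ and the discs $S_v$ with $v\in D$ have index $2$. The other negative regions have index $0$.

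The interior of $\Delta$ contains $\frac12(k-1)(k-2)$ even points, and $2g$ of them are centres. So $n=\frac12(k-1)(k-2)-2g+\rho$, and the positive regions contribute to (5)
$$
p-n=k^2+2g.
$$

Let $D\ne D_0$ have $e$ children, and let $g(D)$ be the number of darts in the necklaces which bound it. Lemma 5 gives
$$
\chi(D^-)+j(D)=1-e-h(D)+j(D)=-\tfrac12\,g(D).
$$
Every necklace bounds exactly one domain at odd distance from $D_0$. Hence the negative regions contribute $4\cdot(-\frac12g)=-2g$, and the total is $k^2$, as required.

## References

1. V. I. Arnold, *On the arrangement of ovals of real plane algebraic curves, involutions of four-dimensional smooth manifolds, and the arithmetic of integral quadratic forms*, Funct. Anal. Appl. **5** (1971), 169–176.
2. B. Bertrand, E. Brugallé, A. Renaudineau, *Haas' theorem revisited*, arXiv:1609.01979.
3. E. Brugallé, I. Itenberg, G. Mikhalkin, K. Shaw, *Brief introduction to tropical geometry*, Proc. Gökova Geometry-Topology Conference 2014, 1–75.
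4. J. A. De Loera, J. Rambau, F. Santos, *Triangulations*, Springer, 2010.
5. T. Fiedler, *Pencils of lines and the topology of real algebraic curves*, Math. USSR-Izv. **21** (1983), 161–170.
6. B. Haas, *Les multilucarnes: nouveaux contre-exemples à la conjecture de Ragsdale*, C. R. Acad. Sci. Paris, Sér. I **320** (1995), 1507–1512.
7. B. Haas, *Real algebraic curves and combinatorial constructions*, Thesis, Universität Basel, 1997.
8. I. Itenberg, *Contre-exemples à la conjecture de Ragsdale*, C. R. Acad. Sci. Paris, Sér. I **317** (1993), 277–282.
9. V. M. Kharlamov, *Rigid isotopy classification of real plane curves of degree 5*, Funct. Anal. Appl. **15** (1981), 73–74.
10. A. Marin, *Quelques remarques sur les courbes algébriques planes réelles*, Publ. Math. Univ. Paris VII **9** (1980), 51–68.
11. V. V. Nikulin, *Integral symmetric bilinear forms and some of their applications*, Math. USSR-Izv. **14** (1980), 103–167.
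12. S. Yu. Orevkov, V. M. Kharlamov, *Asymptotic growth of the number of classes of real plane algebraic curves as the degree grows*, J. Math. Sci. **113** (2003), 666–674; arXiv:math/0002213.
13. P. Parenti, *Symmetric orientations of dividing T-curves*, Geom. Dedicata **101** (2003), 129–151.
14. V. A. Rokhlin, *Complex topological characteristics of real algebraic curves*, Russian Math. Surveys **33**:5 (1978), 85–98.
15. O. Viro, *Patchworking real algebraic varieties*, arXiv:math/0611382.
16. O. Viro, *Dequantization of real algebraic geometry on logarithmic paper*, arXiv:math/0005163.
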